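\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sob}[1]{\textup{(Sob)}$_{#1}$}
\newcommand{\Dyn}[1]{\textup{(Dyn)}$_{#1}$}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{A direct proof of the relations between $L^p$-Kato class measures
and Sobolev embeddings of Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Mori's theorem relating the embedding
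of a Dirichlet space into $L^{2p}(E;\mu)$ to uniform $L^p(E;\mu)$-bounds on
its resolvent kernel. We prove both directions under the original hypotheses,
including the versions for the $L^p$-Kato class and for interpolation
inequalities. The embedding follows from the kernel bound by the
Cauchy--Schwarz and H\"older inequalities. The kernel bound follows by applying
the embedding to a truncated potential. The proof needs no time change, no
ultracontractivity and no appeal to the Stollmann--Voigt inequality.
As an application, we improve the order of decay when $\mu$ is the reference
measure.
\end{abstract}

\section{Introduction}
\label{Sec_intro}

In this paper, we reprove the main theorem of Mori \cite{Mori}, which compares
Sobolev inequalities with the integrability of resolvent kernels.

Brownian motion on $\mathbb{R}^d$, $d\geq3$, suggests how to proceed.
Put $q=d/(d-2)$, so that $2q$ is the critical Sobolev exponent.
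The resolvent kernel has a singularity of order $|x-y|^{2-d}$. It therefore
fails to be in $L^q$, but it does belong to weak $L^q$. A weak-type bound of
this kind can be read off from the Sobolev inequality for a general Dirichlet
form and a general measure.

Let $(\cE,\cF)$ be a regular Dirichlet form on $L^2(E;m)$ with resolvent
kernel $r_\alpha(x,y)$, as in Section \ref{Sec_framework}, and let $\mu$ be a
positive Radon measure on $E$. The two conditions of \cite{Mori} are, for
$1\leq p<\infty$:
\begin{itemize}
\setlength{\itemindent}{8mm}
\item[\Sob{p}]
$\|u\|_{L^{2p}(E;\mu)}^2\leq C\cE_1(u,u)$ for some $C>0$ and all $u\in\cF$;
\item[\Dyn{p}]
$\sup_{x\in E}\int_E r_1(x,y)^p\,\mu(dy)<\infty$.
\end{itemize}
Mori's theorem says that, when $\mu$ satisfies \Dyn{1},
\begin{align}
\label{eq_DS}
&\text{\Dyn{q} implies \Sob{p} for $1\leq p\leq q<\infty$,}\\
\label{eq_SD}
&\text{\Sob{q} implies \Dyn{p} for $1\leq p<q<\infty$.}
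\end{align}
Its full form \cite[Theorem 4.1, Corollary 4.2, Theorem 4.7]{Mori} also treats
the decay of
\begin{equation}
\label{eq_gamma}
 \gamma_p(\alpha):=\sup_{x\in E}
 \Bigl(\int_E r_\alpha(x,y)^p\,\mu(dy)\Bigr)^{1/p}
\end{equation}
as $\alpha\uparrow\infty$. We prove these three results as
Theorem \ref{Thm_DS}, Corollary \ref{Cor_DS} and Theorem \ref{Thm_SD}.

The main simplification concerns \eqref{eq_SD} and its variants.
The proof in \cite[Sections 3 and 4.2]{Mori} changes time by the additive
functional with Revuz measure $\mu$. It shows that the new process has a
transition density, transfers the Sobolev inequality to its Dirichlet form,
and applies the ultracontractivity theorem of Varopoulos \cite{Var}. It then
returns to $r_\alpha$ by comparing the two resolvents, and passes from the fine
support of $\mu$ to all of $E$ by means of hitting distributions. We replace
all these steps by one computation. If $f\geq0$ is bounded with
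$\int_E f\,dm\leq1$, and $v=(R_\alpha f)\wedge k$, then
\[
 \cE_\alpha(v,v)\leq\cE_\alpha(R_\alpha f,v)=\int_E fv\,dm\leq k.
\]
The Sobolev inequality for $v$ now bounds $\mu(R_\alpha f>k)$ by a multiple of
$k^{-q}$. Letting $f\,dm$ approach a point mass gives the same bound for the
kernel (Lemma \ref{Lem_weak}).

In \cite{Mori}, the implication \eqref{eq_DS} is reduced by H\"older's
inequality to the case $p=q=1$. That case is the Stollmann--Voigt inequality,
which is quoted from \cite{SV,ST}; see \cite{KOTU} for a recent extension and
references to other proofs. We keep Mori's H\"older step but use it to bound
the energy of a measure. This proves all the cases at once, including that of
Stollmann and Voigt in the present setting.

Both techniques are classical. Truncation of solutions goes back to
Stampacchia \cite{Sta}, and Fukushima \cite{Fuk} used it for $L^p(E;m)$-estimates
of Markovian resolvents. Weak-type bounds for Green functions were derived from
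Sobolev inequalities by Gr\"uter and Widman \cite{GW} for elliptic operators
and by Carron \cite{Car} for manifolds. The version of the argument used here
is that of B\'enilan et al.\ \cite{BBG} for equations with $L^1$ data, and the
energy bound for truncations appears for Dirichlet forms in Klimsiak and
Rozkosz \cite[Section 4]{KR}. Quinn and Verbitsky \cite[Section 6]{QV} relate
weak-type bounds for general kernels to capacities. Our proof of \eqref{eq_DS}
combines Schur's test with the duality between trace inequalities and energy
bounds, which is familiar from the work of Adams \cite{Ada}. The contribution
of this paper is to show that these elementary arguments give the whole of
Mori's theorem, for possibly singular $\mu$ and at every point $x\in E$.

Section \ref{Sec_setting} fixes the notation and lists the textbook facts that
we use. Section \ref{Sec_main} contains the proofs. Section \ref{Sec_appl}
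specializes the estimate to $\mu=m$.

\section{Setting and $L^p$-Kato classes}
\label{Sec_setting}

\subsection{Framework}
\label{Sec_framework}

Our assumptions are those of \cite{Mori}. The state space $E$ is a locally
compact separable metric space carrying a Radon measure $m$ of full support.
We are given a regular symmetric Dirichlet form $(\cE,\cF)$ on $L^2(E;m)$ and
an associated Hunt process $X$, whose transition function satisfies
$P_t(x,\cdot)\ll m$ for all $t>0$ and $x\in E$. As in \cite{Mori}, the density
$p_t(x,y)$ is chosen to be jointly measurable and symmetric, and to satisfy the
Chapman--Kolmogorov equation everywhere \cite[Theorem 2]{Yan}.
For $\alpha>0$, set
\[
 p^\alpha_t(x,y)=e^{-\alpha t}p_t(x,y),\qquad
 r_\alpha(x,y)=\int_0^\infty p^\alpha_t(x,y)\,dt,
\]
and $R_\alpha f(x)=\int_E r_\alpha(x,y)f(y)\,m(dy)$.
The Chapman--Kolmogorov equation gives, for all $x,y\in E$,
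\begin{equation}
\label{eq_CK}
 R_\alpha\bigl[p^\alpha_t(x,\cdot)\bigr](y)
 =\int_t^\infty p^\alpha_s(x,y)\,ds\ \uparrow\ r_\alpha(x,y)
 \quad\text{as }t\downarrow0.
\end{equation}

We write $(f,g)=\int_E fg\,dm$ and $\cE_\alpha(u,v)=\cE(u,v)+\alpha(u,v)$.
The $1$-capacity is denoted by $\mathrm{Cap}$, and $C_0(E)$ is the space of
compactly supported continuous functions. Elements of $\cF$ are represented by
quasi-continuous versions. We need three basic facts from \cite{FOT}.
\begin{itemize}
\item[(F1)]
For $u\in\cF$ and $k>0$, the functions $|u|$ and $u\wedge k$ belong to $\cF$,
and their $\cE_\alpha$-norms are at most that of $u$ \cite[Section 1.4]{FOT}.
\item[(F2)]
For a nonnegative Borel function $f\in L^2(E;m)$, the function $R_\alpha f$ is
a quasi-continuous element of $\cF$, and $\cE_\alpha(R_\alpha f,v)=(f,v)$ for
all $v\in\cF$ \cite[Section 1.3, Theorem 4.2.3]{FOT}.
\item[(F3)]
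Every $u\in\cF$ is the limit, both in $\cE_1$-norm and quasi-everywhere, of a
sequence in $\cF\cap C_0(E)$. For compact $K$, $\mathrm{Cap}(K)$ is the infimum
of $\cE_1(u,u)$ over $u\in\cF\cap C_0(E)$ with $u\geq1$ on $K$
\cite[Theorem 2.1.4, Lemma 2.2.7]{FOT}.
\end{itemize}

\subsection{The classes $\cD^p(X)$, $\cK^p(X)$ and $\cK^{p,\theta}(X)$}

From now on $\mu$ is a positive Radon measure on $E$, and
$\gamma_p(\alpha)\in[0,\infty]$ is given by \eqref{eq_gamma}.
Note that $\gamma_p$ is nonincreasing in $\alpha$.

\begin{Def}[\cite{Mori}]
For $p\in[1,\infty)$ and $\theta\in(0,1]$, we write
\begin{itemize}
\item $\mu\in\cD^p(X)$ (the \emph{$L^p$-Dynkin class}) if
$\gamma_p(\alpha)<\infty$ for some $\alpha>0$;
\item $\mu\in\cK^p(X)$ (the \emph{$L^p$-Kato class}) if
$\gamma_p(\alpha)\to0$ as $\alpha\uparrow\infty$;
\item $\mu\in\cK^{p,\theta}(X)$ if
$\gamma_p(\alpha)=O(\alpha^{-\theta})$ as $\alpha\uparrow\infty$.
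\end{itemize}
\end{Def}

\section{Main results}
\label{Sec_main}

\subsection{Resolvent bounds imply the Sobolev embedding}

\begin{Thm}[{\cite[Theorem 4.1]{Mori}}]
\label{Thm_DS}
Suppose that $\mu\in\cD^p(X)$, where $1\leq p<\infty$.
\begin{itemize}
\item[(i)]
The measure $\mu$ charges no set of zero capacity, and
\begin{equation}
\label{eq_SV}
 \|u\|_{L^{2p}(E;\mu)}^2\leq\gamma_p(\alpha)\,\cE_\alpha(u,u)
 \qquad(u\in\cF,\ \alpha>0).
\end{equation}
Thus \Sob{p} holds.
\item[(ii)]
When $\mu\in\cK^p(X)$, there is a function $K:(0,\infty)\to(0,\infty)$ with
$\eps^{-1}K(\eps)\uparrow\infty$ as $\eps\downarrow0$ such that
\begin{equation}
\label{eq_eps}
 \|u\|_{L^{2p}(E;\mu)}^2\leq\eps\,\cE_1(u,u)+K(\eps)\|u\|_{L^2(E;m)}^2
 \qquad(u\in\cF,\ \eps>0).
\end{equation}
\item[(iii)]
When $\mu\in\cK^{p,\theta}(X)$ with $\theta\in(0,1]$, there are $A,B>0$ such
that \eqref{eq_eps} holds with $K(\eps)=A\eps^{-(1-\theta)/\theta}$, and
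\begin{equation}
\label{eq_GN}
 \|u\|_{L^{2p}(E;\mu)}\leq
 B\,\cE_1(u,u)^{(1-\theta)/2}\,\|u\|_{L^2(E;m)}^{\theta}
 \qquad(u\in\cF).
\end{equation}
\end{itemize}
\end{Thm}

\begin{proof}
(i) Fix $\alpha$ with $\gamma:=\gamma_p(\alpha)<\infty$, and first let
$u\in\cF\cap C_0(E)$. By (F1) and homogeneity we may assume that $u\geq0$ and
$\int_E u^{2p}\,d\mu=1$. Consider the finite measure $\nu=u^{2p-1}\mu$.
The inequality $2u(x)u(y)\leq u(x)^2+u(y)^2$, the symmetry of $r_\alpha$ and
H\"older's inequality give
\[
 \iint r_\alpha(x,y)\,\nu(dx)\nu(dy)
 \leq\int_E u(x)^{2p}\Bigl(\int_E r_\alpha(x,y)u(y)^{2p-2}\mu(dy)\Bigr)\mu(dx)
 \leq\gamma,
\]
where $u^0=1$ if $p=1$. For $t>0$ put
$f=\int_E p^\alpha_t(x,\cdot)\,\nu(dx)\in L^1(E;m)$.
By the Chapman--Kolmogorov equation,
\[
 (f,R_\alpha f)
 =\iint\Bigl(\int_{2t}^\infty p^\alpha_s(x,y)\,ds\Bigr)\nu(dx)\nu(dy)
 \leq\gamma.
\]
Apply (F2) and the Cauchy--Schwarz inequality to
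$f_n=f\wedge n\in L^2(E;m)$:
\[
 (u,f_n)^2=\cE_\alpha(u,R_\alpha f_n)^2
 \leq(f_n,R_\alpha f_n)\,\cE_\alpha(u,u)\leq\gamma\,\cE_\alpha(u,u).
\]
As $n\uparrow\infty$, $(u,f_n)$ tends to $e^{-\alpha t}\int_E P_tu\,d\nu$.
As $t\downarrow0$, this tends to $\int_E u\,d\nu=1$, since $P_tu\to u$
boundedly and pointwise by the right continuity of the paths.
So \eqref{eq_SV} holds on $\cF\cap C_0(E)$.

By (F3), it follows that $\mu(K)^{1/p}\leq(\alpha\vee1)\gamma\,\mathrm{Cap}(K)$
for compact $K$. By inner regularity, $\mu$ charges no set of zero capacity.
The approximating sequences in (F3) therefore converge $\mu$-a.e., and Fatou's
lemma extends \eqref{eq_SV} to $\cF$.

(ii) Let $n(\eps)$ be the least positive integer $n$ with
$\gamma_p(n)\leq\eps$. It is nonincreasing in $\eps$, and \eqref{eq_SV} with
$\alpha=n(\eps)$ shows that $K(\eps)=1+\eps n(\eps)$ has the required
properties.

(iii) Choose $C>0$ and $\alpha_0\geq1$ with
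$\gamma_p(\alpha)\leq C\alpha^{-\theta}$ for $\alpha\geq\alpha_0$.
For any $\beta>0$, \eqref{eq_SV} with $\alpha=\alpha_0+\beta$ gives
\[
 \|u\|_{L^{2p}(E;\mu)}^2\leq
 C\beta^{-\theta}\bigl(\alpha_0\,\cE_1(u,u)+\beta\,(u,u)\bigr).
\]
Take $\beta=(C\alpha_0/\eps)^{1/\theta}$ for the first assertion, and
$\beta=\cE_1(u,u)/(u,u)$, where $u\neq0$, for the second.
\end{proof}

Since $r_\alpha^p\leq r_\alpha+r_\alpha^q$ for $1\leq p\leq q$, we have
$\cD^1(X)\cap\cD^q(X)\subset\cD^p(X)$. This gives \eqref{eq_DS} in the
following form.

\begin{Cor}[{\cite[Corollary 4.2]{Mori}}]
\label{Cor_DS}
If $1\leq p\leq q<\infty$ and $\mu\in\cD^1(X)\cap\cD^q(X)$, then \Sob{p} holds.
\end{Cor}

\subsection{Sobolev embedding implies resolvent bounds}

For $1\leq p<q<\infty$, we set
\begin{equation}
\label{eq_delta}
 \delta=1-\frac{q}{q-1}\,\frac{p-1}{p}=\frac{q-p}{p(q-1)}\in(0,1].
\end{equation}
Note that $\delta<1$ when $p>1$. All three parts of the converse theorem come
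from the next lemma.

\begin{Lem}
\label{Lem_weak}
Let $q\in(1,\infty)$ and $\alpha,S>0$. Assume that every quasi-continuous
$u\in\cF$ satisfies
\begin{equation}
\label{eq_S}
 \|u\|_{L^{2q}(E;\mu)}^2\leq S\,\cE_\alpha(u,u).
\end{equation}
Then, for all $x\in E$ and $k>0$,
\begin{equation}
\label{eq_weak}
 \mu\bigl(r_\alpha(x,\cdot)>k\bigr)\leq(S/k)^q,
\end{equation}
and for all $p\in[1,q)$,
\begin{equation}
\label{eq_strong}
 \gamma_p(\alpha)\leq
 \Bigl(\frac{q}{q-p}\Bigr)^{1/p}\gamma_1(\alpha)^{\delta}\,S^{1-\delta}.
\end{equation}
\end{Lem}

\begin{proof}
Let $f\geq0$ be a bounded Borel function with $\int_E f\,dm\leq1$.
By (F1) and (F2), $u=R_\alpha f$ and $v=u\wedge k$ are quasi-continuous
elements of $\cF$. For $s\geq0$ we have $(v+s(u-v))\wedge k=v$, so by (F1) the
squared $\cE_\alpha$-norm of $v+s(u-v)$ is smallest at $s=0$.
Differentiating there gives $\cE_\alpha(u-v,v)\geq0$. Hence
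\[
 k^2\mu(u>k)^{1/q}\leq\|v\|_{L^{2q}(E;\mu)}^2
 \leq S\,\cE_\alpha(v,v)\leq S\,\cE_\alpha(u,v)=S\,(f,v)\leq Sk,
\]
that is, $\mu(R_\alpha f>k)\leq(S/k)^q$.
Take $f=p^\alpha_t(x,\cdot)\wedge n$, and let $n\uparrow\infty$ and then
$t\downarrow0$. By \eqref{eq_CK}, both limits are increasing at every point of
$E$, and they lead to $r_\alpha(x,\cdot)$. This proves \eqref{eq_weak}.

The bound \eqref{eq_strong} is trivial if $\gamma_1(\alpha)$ is $0$ or
$\infty$. Otherwise, for $g=r_\alpha(x,\cdot)$ and any $a>0$,
\begin{align*}
 \int_E g^p\,d\mu
 &=\int_E(g\wedge a)^p\,d\mu+p\int_a^\infty k^{p-1}\mu(g>k)\,dk\\
 &\leq a^{p-1}\gamma_1(\alpha)+\frac{p}{q-p}\,S^qa^{p-q}.
\end{align*}
When $a^{q-1}=S^q/\gamma_1(\alpha)$, the last expression equals
$\frac{q}{q-p}\gamma_1(\alpha)^{p\delta}S^{p(1-\delta)}$.
\end{proof}

In the next theorem the choice of quasi-continuous versions is immaterial,
because $\mu$ charges no set of zero capacity by Theorem \ref{Thm_DS} (i).

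\begin{Thm}[{\cite[Theorem 4.7]{Mori}}]
\label{Thm_SD}
Suppose that $\mu\in\cD^1(X)$ and $1<q<\infty$.
\begin{itemize}
\item[(i)]
If \Sob{q} holds, then $\mu\in\cD^p(X)$ for every $p\in[1,q)$.
Moreover, \Dyn{1} and \Sob{q} together imply \Dyn{p} for these $p$.
\item[(ii)]
If for each $\eps>0$ there is $K(\eps)>0$ such that
\[
 \|u\|_{L^{2q}(E;\mu)}^2\leq\eps\,\cE_1(u,u)+K(\eps)\|u\|_{L^2(E;m)}^2
 \qquad(u\in\cF),
\]
then $\mu\in\cK^p(X)$ for every $p\in(1,q)$.
\item[(iii)]
If there are $A>0$ and $\theta\in(0,1]$ such that
\begin{equation}
\label{eq_GNq}
 \|u\|_{L^{2q}(E;\mu)}\leq
 A\,\cE_1(u,u)^{(1-\theta)/2}\,\|u\|_{L^2(E;m)}^{\theta}
 \qquad(u\in\cF),
\end{equation}
then $\mu\in\cK^{p,\theta(1-\delta)}(X)$ for every $p\in(1,q)$, with $\delta$
as in \eqref{eq_delta}.
\end{itemize}
\end{Thm}

\begin{proof}
Fix $\alpha_0\geq1$ with $\gamma_1(\alpha_0)<\infty$, taking $\alpha_0=1$ under
\Dyn{1}. By Lemma \ref{Lem_weak} there is a constant $C$, depending only on
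$p$, $q$ and $\gamma_1(\alpha_0)$, such that
\[
 \gamma_p(\alpha)\leq CS^{1-\delta}
 \quad\text{whenever $\alpha\geq\alpha_0$ and \eqref{eq_S} holds.}
\]

(i) Since $\cE_1\leq\cE_{\alpha_0}$, \eqref{eq_S} holds at $\alpha_0$ for some
$S$. Hence $\gamma_p(\alpha_0)<\infty$.

(ii) For $\alpha\geq1+K(\eps)/\eps$, \eqref{eq_S} holds with $S=\eps$. Hence
$\limsup_{\alpha\to\infty}\gamma_p(\alpha)\leq C\eps^{1-\delta}$, and we let
$\eps\downarrow0$.

(iii) For $\alpha\geq1$ we have $\cE_1(u,u)\leq\cE_\alpha(u,u)$ and
$(u,u)\leq\alpha^{-1}\cE_\alpha(u,u)$, so \eqref{eq_S} holds with
$S=A^2\alpha^{-\theta}$. Hence
$\gamma_p(\alpha)=O(\alpha^{-\theta(1-\delta)})$.
\end{proof}

This completes the proof of Mori's theorem. The following example shows that
(ii) fails in general for $p=1$ and that the order in (iii) cannot be raised
(compare \cite[Remark 4.8]{Mori}).

\begin{Ex}[Pure killing]
Given $q>1$ and $\theta\in(0,1]$, put $b=\theta q/(q-1)$. On
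$E=\{1,2,\dots\}$ let $m(\{n\})=n^{b-1}$ and $\mu(\{n\})=n^b$. Let $X$ stay at
its starting point $n$ until it is killed, at rate $n$. Then $r_\alpha$
vanishes off the diagonal and $r_\alpha(n,n)=n^{1-b}/(\alpha+n)$.
For $1\leq p\leq q$ put $s=b(p-1)/p\in[0,\theta]$. For $\alpha\geq1$,
\[
 \tfrac13\alpha^{-s}\leq
 \gamma_p(\alpha)=\sup_{n\geq1}\frac{n^{1-s}}{\alpha+n}\leq\alpha^{-s},
\]
as one sees by taking $n=\lceil\alpha\rceil$ and by using
$\alpha+n\geq\alpha^sn^{1-s}$. The case $p=1$ gives
$\mu\in\cD^1(X)\setminus\cK^1(X)$. The case $p=q$ gives
$\mu\in\cK^{q,\theta}(X)$, so the hypotheses of (ii) and (iii) hold by
Theorem \ref{Thm_DS}. For $1<p<q$ the order of decay is exactly
$s=\theta(1-\delta)$.
\end{Ex}

\section{Application: Order of decay for the reference measure}
\label{Sec_appl}

When $\mu=m$ we have $\gamma_1(\alpha)\leq1/\alpha$, so the factor
$\gamma_1(\alpha)^\delta$ in \eqref{eq_strong} gives additional decay.

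\begin{Cor}
\label{Cor_m}
Let $1\leq p<q<\infty$. If \eqref{eq_GNq} holds for $\mu=m$ and some
$\theta\in[0,1]$, then $m\in\cK^{p,\delta+\theta(1-\delta)}(X)$.
\end{Cor}

\begin{proof}
For $\alpha\geq1$, insert $\gamma_1(\alpha)\leq1/\alpha$ and
$S=A^2\alpha^{-\theta}$ in \eqref{eq_strong}.
\end{proof}

The case $\theta=0$ contains \cite[Lemma 4.6]{Mori}, which was the step based
on ultracontractivity.

\begin{Ex}[Brownian motion]
Let $X$ be Brownian motion on $\mathbb{R}^d$, let $m$ be Lebesgue measure, and
let $p\geq1$ satisfy $d-p(d-2)>0$. Choose $q>p$ with $d-q(d-2)>0$.
The Gagliardo--Nirenberg inequality gives \eqref{eq_GNq} with
$1-\theta=d(q-1)/(2q)$. The order in Corollary \ref{Cor_m} is then
\[
 1-(1-\theta)(1-\delta)=\frac{d-p(d-2)}{2p},
\]
which is the exact order by Brownian scaling. The deduction from the same
inequality in \cite[Example 4.9]{Mori} reaches every smaller order.
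\end{Ex}

\begin{thebibliography}{99}

\bibitem{Ada}
D.~R. Adams,
Traces of potentials arising from translation invariant operators,
\emph{Ann. Scuola Norm. Sup. Pisa} (3) \textbf{25} (1971), 203--217.

\bibitem{BBG}
Ph. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and
J.~L. V\'azquez,
An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic
equations,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{22} (1995), 241--273.

\bibitem{Car}
G. Carron,
In\'egalit\'es isop\'erim\'etriques de Faber--Krahn et cons\'equences,
in \emph{Actes de la Table Ronde de G\'eom\'etrie Diff\'erentielle
(Luminy, 1992)}, S\'emin. Congr. 1, Soc. Math. France, 1996, 205--232.

\bibitem{Fuk}
M. Fukushima,
On an $L^p$-estimate of resolvents of Markov processes,
\emph{Publ. Res. Inst. Math. Sci.} \textbf{13} (1977), 277--284.

\bibitem{FOT}
M. Fukushima, Y. Oshima and M. Takeda,
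\emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed.,
de Gruyter, 2011.

\bibitem{GW}
M. Gr\"uter and K.-O. Widman,
The Green function for uniformly elliptic equations,
\emph{Manuscripta Math.} \textbf{37} (1982), 303--342.

\bibitem{KR}
T. Klimsiak and A. Rozkosz,
Semilinear elliptic equations with measure data and quasi-regular Dirichlet
forms, arXiv:1307.0717.

\bibitem{KOTU}
K. Kuwae, T. Ooi, K. Tsuchida and T. Uemura,
Energy integrals and asymmetric co-potentials for closed forms,
arXiv:2607.00853.

\bibitem{Mori}
T. Mori,
$L^p$-Kato class measures and their relations with Sobolev embedding theorems
for Dirichlet spaces,
\emph{J. Funct. Anal.} \textbf{281} (2021), 109034; arXiv:2005.13758.

\bibitem{QV}
S. Quinn and I.~E. Verbitsky,
A sublinear version of Schur's lemma and elliptic PDE, arXiv:1702.02682.

\bibitem{ST}
Y. Shiozawa and M. Takeda,
Variational formula for Dirichlet forms and estimates of principal eigenvalues
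for symmetric $\alpha$-stable processes,
\emph{Potential Anal.} \textbf{23} (2005), 135--151.

\bibitem{Sta}
G. Stampacchia,
Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre
\`a coefficients discontinus,
\emph{Ann. Inst. Fourier} \textbf{15} (1965), 189--257.

\bibitem{SV}
P. Stollmann and J. Voigt,
Perturbation of Dirichlet forms by measures,
\emph{Potential Anal.} \textbf{5} (1996), 109--138.

\bibitem{Var}
N.~Th. Varopoulos,
Hardy--Littlewood theory for semigroups,
\emph{J. Funct. Anal.} \textbf{63} (1985), 240--260.

\bibitem{Yan}
J.-A. Yan,
A formula for densities of transition functions,
in \emph{S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321,
Springer, 1988, 92--100.

\end{thebibliography}

\end{document}
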